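\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\pd}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\half}{\tfrac12}
\numberwithin{equation}{section}

\title{A short derivation of the Bannai--Ito symmetry of the superintegrable system with reflections on the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genest, Vinet and Zhedanov found a quantum system with reflections on the 2-sphere that is superintegrable and whose symmetries realize a central extension of the Bannai--Ito algebra. A short proof of this result is given. It rests on one identity: up to an additive constant, the Hamiltonian is the square of a first-order operator $W$. The constants of motion are essentially the anticommutators of $W$ with the three reflections, which makes their conservation automatic. The Bannai--Ito relations and the value of the Casimir operator follow by anticommuting $W$ with two elementary linear relations. The same argument applies to the threefold tensor product of $sl_{-1}(2)$.

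\medskip
\noindent PACS numbers: 02.30.Ik, 03.65.Fd
\end{abstract}

\section{Introduction}

Superintegrable systems owe much of their interest to the algebras formed by their conserved quantities. In two dimensions, a Hamiltonian $\cH$ is maximally superintegrable when it commutes with two operators which, together with $\cH$, are algebraically independent \cite{MPW}. The conservation of these operators and the relations between them are usually established by multiplying everything out. Such a verification says little about why the algebra closes.

A case in point is the model with reflections on the two-sphere of Genest, Vinet and Zhedanov \cite{GVZ}. Its symmetries obey the relations of the Bannai--Ito algebra \cite{TVZ-BI},
\begin{align}
\label{BI}
\{L_1,L_2\}=L_3+\omega_3,\qquad \{L_2,L_3\}=L_1+\omega_1,\qquad \{L_3,L_1\}=L_2+\omega_2,
\end{align}
where $\{A,B\}=AB+BA$ and the $\omega_i$ are central. This algebra also governs the Racah problem \cite{GVZ-Racah} for $sl_{-1}(2)$ \cite{TVZ-sl}, which is $\mathfrak{osp}(1|2)$ with its grade involution adjoined. It has since been met in the Dirac--Dunkl equation \cite{DGV,DOV} and, in higher rank, in models on spheres of higher dimension \cite{DGLV}.

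In \cite{GVZ} and in the companion paper \cite{GVZ-Laplace}, the relations \eqref{BI} are reported as the outcome of explicit calculations. Such calculations can be organized around the commutators of the Dunkl angular momenta \cite{FH}, and later work has brought out more of their structure. The relations in higher rank reduce to those in rank one \cite{DGVV}. Cramp\'e, Vinet and Zaimi \cite{CVZ} use the universal $R$-matrix to deduce two of the three relations from the remaining one, which is checked directly. Genest, Lapointe and Vinet \cite{GLV} build the generators by applying a double bracket with the odd elements of $\mathfrak{osp}(1|2)$ to products of involutions, and obtain a generalization of \eqref{BI} by expanding both sides. Closest in spirit to what follows is the work of Oste \cite{Oste}. He describes the supercentralizer of $\mathfrak{osp}(1|2)$ as the image of an extremal projector, and exploits the fact that this projector commutes with multiplication by elements of the supercentralizer.

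Our aim is to prove the theorem of \cite{GVZ} without expanding any product $L_iL_j$ or any commutator $[\cH,L_i]$. Two formulas which appear in \cite{GVZ} as side remarks will be derived first and made to carry the whole proof. One says that $\cH+1/4$ is the square of a supercharge $W$. It is an instance of the known relation between the sCasimir of $\mathfrak{osp}(1|2)$ and the Casimir of its even part \cite{ABF}; see also \cite{DGV,CDM}. The other gives the anticommutator of $W$ with a reflection. Our observation is that the plain anticommutator with $W$ can do the work of the double bracket and of the projector, for the sole reason that $W^2$ commutes with the reflections. It turns reflections into constants of motion, and it turns the evident relation between a constant of motion and a reflection into \eqref{BI}.

The paper is organized as follows. Section 2 states the theorem and factorizes the Hamiltonian. Section 3 derives the conservation laws, the symmetry algebra and the algebraic independence; no result from the literature is needed in these two sections. Section 4 transfers the argument to $sl_{-1}(2)$, and a brief conclusion follows. The explicit wavefunctions and the planar contraction discussed in \cite{GVZ} are separate matters and are not revisited.

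\section{The model on $S^2$ and its supercharge}

We first recall the model and state the result. We then write its operators in a form that displays their parities, and take a square root of the Hamiltonian.

\subsection{The model and the main result}

Let $s_1,s_2,s_3$ be Cartesian coordinates, let $R_i$ be the reflection $s_i\mapsto -s_i$, and put $P=R_1R_2R_3$. With $\mathbf{J}=-\mathrm{i}\,\mathbf{s}\times\nabla$, the Hamiltonian on the unit sphere is
\begin{align}
\label{H}
\cH=\mathbf{J}^2+\sum_{i=1}^3\frac{\mu_i}{s_i^2}(\mu_i-R_i).
\end{align}
All operators act on functions that are smooth away from the coordinate planes. The parameters $\mu_i$ are arbitrary, as the condition $\mu_i>-1/2$ of \cite{GVZ} only concerns normalizability. Set
\begin{align*}
D_i=\pd_{s_i}-\frac{\mu_i}{s_i}R_i,\qquad
M_{ij}=s_iD_j-s_jD_i=s_i\pd_{s_j}-s_j\pd_{s_i}+\mu_i\frac{s_j}{s_i}R_i-\mu_j\frac{s_i}{s_j}R_j .
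\end{align*}
The $M_{ij}$ differentiate only along the sphere. The operators introduced in \cite{GVZ} are
\begin{subequations}
\label{L}
\begin{align}
L_1&=M_{23}R_2+\mu_2R_3+\mu_3R_2+\half R_2R_3,\\
L_2&=M_{13}R_1R_2+\mu_1R_3+\mu_3R_1+\half R_1R_3,\\
L_3&=M_{12}R_1+\mu_1R_2+\mu_2R_1+\half R_1R_2,
\end{align}
\end{subequations}
together with
\begin{align}
\label{C}
C=\half+\sum_{i=1}^3(\mu_i-L_iP)R_i,\qquad \cQ=CP.
\end{align}
Throughout, $(i,j,k)$ denotes any permutation of $(1,2,3)$.

\begin{theorem}[\cite{GVZ}]
The following statements hold.
\begin{enumerate}
\item[(a)] One has $\cH=C^2+C$. The operators $L_i$, $R_i$, $C$ and $\cQ$ commute with $\cH$, and $C$, $P$, $\cQ$ commute with each other and with every $L_i$.
\item[(b)] The reflections satisfy $[L_i,R_i]=0$ and
\begin{align}
\label{LR}
\{L_i,R_j\}&=R_k+2\mu_jR_jR_k+2\mu_k,\\
\label{CR}
\{C,R_i\}&=-2L_iP-R_i-2\mu_i.
\end{align}
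\item[(c)] The $L_i$ realize the Bannai--Ito algebra, centrally extended by $\cQ$:
\begin{align}
\label{LL}
\{L_i,L_j\}&=L_k-2\mu_k\cQ+2\mu_i\mu_j,\\
\label{Cas}
L_1^2+L_2^2+L_3^2&=C^2+\mu_1^2+\mu_2^2+\mu_3^2-\tfrac14 .
\end{align}
\item[(d)] The operators $\cH$, $L_1$, $L_3$ are algebraically independent, in the sense that the monomials $\cH^aL_1^bL_3^c$ are linearly independent. The system is thus maximally superintegrable of order one.
\end{enumerate}
\end{theorem}

\subsection{Parities}

Introduce
\begin{align*}
u_1=M_{23}R_3,\qquad u_2=M_{13}R_2R_3,\qquad u_3=M_{12}R_2,\qquad w=\half+\mu_1R_1+\mu_2R_2+\mu_3R_3 .
\end{align*}
The reflection $R_i$ anticommutes with $s_i$ and $D_i$ and commutes with $s_j$ and $D_j$. Hence
\begin{align}
\label{parity}
[u_i,R_i]=0,\qquad \{u_i,R_j\}=0,\qquad [u_i,P]=0 .
\end{align}
The three formulas \eqref{L} now read
\begin{align}
\label{Lu}
L_i=\left(u_i+\mu_jR_j+\mu_kR_k+\half\right)R_jR_k,\qquad\text{that is,}\qquad L_iP+\mu_i=(u_i+w)R_i .
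\end{align}
Substitution in \eqref{C} gives $C=\half+\sum_i(2\mu_iR_i-u_i-w)$, or
\begin{align}
\label{W}
C=-W-\half,\qquad\text{where}\quad W=u_1+u_2+u_3+w .
\end{align}
In particular, $P$ commutes with $W$, with $C$ and with every $L_i$.

\subsection{A square root of the Hamiltonian}

We claim that
\begin{align}
\label{square}
W^2=\cH+\tfrac14 .
\end{align}
The proof is the usual factorization of a Dirac operator, with strings of reflections in place of gamma matrices. Working in $\mathbb{R}^3$, let
\begin{align*}
X=s_1R_2R_3+s_2R_3+s_3,\qquad Y=D_1R_2R_3+D_2R_3+D_3,\qquad E=\sum_{i=1}^3s_i\pd_{s_i},
\end{align*}
and call $x_i$ and $y_i$ the $i$th terms of $X$ and $Y$. If $i<j$, then $x_i,y_i$ contain the factor $R_j$, while $x_j,y_j$ do not contain $R_i$. Terms with different indices therefore anticommute. Moreover,
\begin{gather}
\label{diag}
x_iy_i=s_i\pd_{s_i}-\mu_iR_i,\qquad y_ix_i=s_i\pd_{s_i}+1+\mu_iR_i,\\
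\label{offdiag}
x_iy_j+x_jy_i=(-s_iD_j+s_jD_i)R_{i+1}\cdots R_j=-u_k\qquad (i<j).
\end{gather}
Summing over the indices yields
\begin{align}
\label{XY}
X^2=\sum_i s_i^2,\qquad Y^2=\sum_iD_i^2,\qquad \{X,Y\}=2E+3,\qquad XY=E+\half-W .
\end{align}
By homogeneity, $[E,X]=X$ and $[E,Y]=-Y$. Thus $E$ commutes with $XY$, and
\begin{align*}
(XY)^2=X(2E+3-XY)Y=(2E+1)XY-X^2Y^2 .
\end{align*}
It follows that
\begin{align}
\label{square2}
W^2=\left(E+\half-XY\right)^2=\left(E+\half\right)^2-X^2Y^2 .
\end{align}
Now $D_i^2=\pd_{s_i}^2-\mu_i(\mu_i-R_i)/s_i^2$, and $\mathbf{J}^2=E(E+1)-r^2\nabla^2$ with $r^2=\sum_is_i^2$. The right side of \eqref{square2} is therefore $\mathbf{J}^2+\frac14+r^2\sum_i\mu_i(\mu_i-R_i)/s_i^2$. Restricting to $r=1$ proves \eqref{square}, which by \eqref{W} is the identity $\cH=C^2+C$.

\section{Superintegrability and symmetry algebra}

The Hamiltonian \eqref{H} is even in each coordinate, so it commutes with the reflections. By \eqref{square},
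\begin{align}
\label{key}
[W^2,R_i]=0 .
\end{align}
We shall see that the remaining assertions of (a)--(c) are formal consequences of \eqref{parity}--\eqref{W} and \eqref{key}.

\subsection{Constants of motion}

Since $R_i$ anticommutes with $u_j$ and $u_k$ and commutes with $u_i+w$, equation \eqref{Lu} gives
\begin{align}
\label{WR}
\half\{W,R_i\}=(u_i+w)R_i=L_iP+\mu_i ,
\end{align}
which is \eqref{CR}. But
\begin{align*}
[W,\{W,R_i\}]=[W^2,R_i]=0 .
\end{align*}
Hence $L_i$ commutes with $W$. As $C$, $\cQ$ and $\cH$ are polynomials in the commuting operators $W$ and $P$, part (a) follows.

Part (b) is completed by looking at the first form of \eqref{Lu}. Every term commutes with $R_i$. The term containing $u_i$ anticommutes with $R_j$, and the others commute with it. Thus $\{L_i,R_j\}=2(\mu_jR_j+\mu_kR_k+\half)R_k$, which is \eqref{LR}.

\subsection{Symmetry algebra}

For any operator $Z$, let
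\begin{align*}
\Phi(Z)=\half P\,\{W,Z\}.
\end{align*}
The operators $L_i$ and $P$ commute with both $W$ and $P$. They can therefore be pulled out of $\Phi$, on the left or on the right. By \eqref{WR} and \eqref{W},
\begin{align*}
\Phi(R_i)=L_i+\mu_iP,\qquad \Phi(1)=PW=-\cQ-\half P .
\end{align*}
Apply $\Phi$ to \eqref{LR}, in which $R_jR_k=PR_i$. The result is
\begin{align*}
\{L_i,\,L_j+\mu_jP\}=(L_k+\mu_kP)+2\mu_jP\,(L_i+\mu_iP)-\mu_k(2\cQ+P).
\end{align*}
The terms $2\mu_jPL_i$ cancel, as do the terms $\pm\mu_kP$. What remains is the Bannai--Ito relation \eqref{LL}.

Next apply $\Phi$ to the definition \eqref{C}, written as $C-\half=\sum_i(\mu_i-L_iP)R_i$. The left side becomes $P(C-\half)W=P(\frac14-C^2)$, so that
\begin{align*}
P\left(\tfrac14-C^2\right)=\sum_{i=1}^3(\mu_i-L_iP)(L_i+\mu_iP)=P\sum_{i=1}^3\left(\mu_i^2-L_i^2\right).
\end{align*}
This is \eqref{Cas}, and part (c) is proved. Note that \eqref{LL} expresses $L_2$ through $L_1$, $L_3$ and the central element $\cQ$, so these three operators generate the algebra.

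\subsection{Algebraic independence}

Each monomial $\cH^aL_1^bL_3^c$ has the form $\sum_gT_g\,g$, where $g$ runs over the eight products of reflections and the $T_g$ are differential operators. Such a sum vanishes only if every $T_g$ does, as one sees by applying it to functions supported in a single open octant. Up to terms of order zero, $\cH$, $L_1$ and $L_3$ equal $\mathbf{J}^2$, $\mathrm{i}J_1R_2$ and $\mathrm{i}J_3R_1$. Since reflections commute or anticommute with each component of $\mathbf{J}$, the part of highest order of $\cH^aL_1^bL_3^c$ is a nonzero multiple of $(\mathbf{J}^2)^aJ_1^bJ_3^c\,R_2^bR_1^c$.

Suppose that the monomials satisfy a nontrivial linear relation. Retain those for which $2a+b+c$ is largest, collect the terms belonging to one $g$ that occurs among them, and take principal symbols. This gives a nontrivial polynomial relation between $\ell_1^2+\ell_2^2+\ell_3^2$, $\ell_1$ and $\ell_3$, where $\boldsymbol{\ell}=\mathbf{s}\times\mathbf{p}$ is the classical angular momentum. No such relation exists, because $\boldsymbol{\ell}$ takes every value in $\mathbb{R}^3$ on $T^*S^2$. This proves (d) and completes the proof of the theorem. \qed

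\section{Connection with $sl_{-1}(2)$}

The explicit form of the operators was used very little above. We now show that the same proof gives the Bannai--Ito relations for the intermediate Casimir elements of $sl_{-1}(2)$ \cite{GVZ-Racah,DGVV}, independently of any realization.

Take three mutually commuting copies of $sl_{-1}(2)$, with generators $A_0^{(i)}$, $A_\pm^{(i)}$, $R_i$, each satisfying
\begin{align*}
[A_0,A_\pm]=\pm A_\pm,\qquad \{A_+,A_-\}=2A_0,\qquad [A_0,R]=\{A_\pm,R\}=0,\qquad R^2=1 .
\end{align*}
The Casimir element $(A_+A_--A_0+\half)R$ is central \cite{TVZ-sl}; denote that of the $i$th copy by $-\mu_i$. In the definitions of $M_{ij}$, $X$, $Y$ and $E$, make the replacements
\begin{align*}
s_i\to A_+^{(i)},\qquad D_i\to A_-^{(i)},\qquad s_i\pd_{s_i}\to A_0^{(i)}-\half ,
\end{align*}
and define $L_i$, $C$, $\cQ$ and $W$ as before. The parities are unchanged, \eqref{diag} restates the definition of $\mu_i$ and the relation $\{A_+,A_-\}=2A_0$, and one still has $[E,X]=X$ and $[E,Y]=-Y$. Equations \eqref{offdiag}--\eqref{square2} therefore persist. The right side of \eqref{square2} commutes with each $R_i$, so \eqref{key} holds. Sections 3.1 and 3.2 then show that $\cQ$ commutes with the $L_i$ and that \eqref{LR}--\eqref{Cas} are satisfied.

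The operators $X$, $Y$, $E+\frac32$ and $P$ are the generators of the sum of the three copies. From \eqref{XY}, and from \eqref{diag}, \eqref{offdiag} and \eqref{Lu}, one reads off
\begin{align*}
\cQ=\left[XY-\left(E+\tfrac32\right)+\half\right]P,\qquad
-L_k=\left[(x_i+x_j)(y_i+y_j)-A_0^{(i)}-A_0^{(j)}+\half\right]R_iR_j .
\end{align*}
Thus $\cQ$ is the total Casimir element and the $-L_k$ are the intermediate ones. In the parabosonic realization $A_\pm^{(i)}=(s_i\mp D_i)/\sqrt2$, the $\mu_i$ are the parameters of \eqref{H} and $A_+^{(i)}A_-^{(j)}-A_+^{(j)}A_-^{(i)}=s_iD_j-s_jD_i$. The operators of Section 2 are then recovered, in agreement with \cite{GVZ}.

\section{Conclusion}

The conservation laws and the symmetry algebra of the model \eqref{H} have been traced to one fact: the square of the supercharge commutes with the reflections. Anticommutation with the supercharge then sends the reflections to the constants of motion, the linear relation \eqref{LR} to the Bannai--Ito relations, and the definition of $C$ to the value of the Casimir operator.

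The first of these steps is general, since $\{W,g\}$ commutes with $W$ whenever $g$ commutes with $W^2$. It would be worthwhile to see how far the other two extend to models based on non-Abelian reflection groups, such as the hyperoctahedral one of \cite{GLV}, where the counterparts of the $\mu_i$ are no longer central.

\begin{thebibliography}{99}

\bibitem{ABF}
D.~Arnaudon, M.~Bauer and L.~Frappat.
On Casimir's ghost.
\emph{Comm. Math. Phys.}, 187:429--439, 1997.

\bibitem{CDM}
K.~Calvert and M.~De~Martino.
Dirac operators for the Dunkl angular momentum algebra.
\emph{SIGMA}, 18:040, 2022.

\bibitem{CVZ}
N.~Cramp\'e, L.~Vinet and M.~Zaimi.
Bannai--Ito algebras and the universal $R$-matrix of $\mathfrak{osp}(1|2)$.
arXiv:1909.06426, 2019.

\bibitem{DGLV}
H.~De~Bie, V.~X. Genest, J.-M. Lemay and L.~Vinet.
A superintegrable model with reflections on $S^{n-1}$ and the higher rank Bannai--Ito algebra.
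arXiv:1612.07815, 2016.

\bibitem{DGVV}
H.~De~Bie, V.~X. Genest, W.~van~de Vijver and L.~Vinet.
Bannai--Ito algebras and the $osp(1,2)$ superalgebra.
arXiv:1610.04797, 2016.

\bibitem{DGV}
H.~De~Bie, V.~X. Genest and L.~Vinet.
A Dirac--Dunkl equation on $S^2$ and the Bannai--Ito algebra.
\emph{Comm. Math. Phys.}, 344:447--464, 2016.

\bibitem{DOV}
H.~De~Bie, R.~Oste and J.~Van~der Jeugt.
On the algebra of symmetries of Laplace and Dirac operators.
arXiv:1701.05760, 2017.

\bibitem{FH}
M.~Feigin and T.~Hakobyan.
On Dunkl angular momenta algebra.
arXiv:1409.2480, 2014.

\bibitem{GLV}
V.~X. Genest, L.~Lapointe and L.~Vinet.
$\mathfrak{osp}(1,2)$ and generalized Bannai--Ito algebras.
arXiv:1705.03761, 2017.

\bibitem{GVZ-Laplace}
V.~X. Genest, L.~Vinet and A.~Zhedanov.
A Laplace--Dunkl equation on $S^2$ and the Bannai--Ito algebra.
arXiv:1312.6604, 2013.

\bibitem{GVZ}
V.~X. Genest, L.~Vinet and A.~Zhedanov.
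The Bannai--Ito algebra and a superintegrable system with reflections on the 2-sphere.
arXiv:1401.1525, 2014.

\bibitem{GVZ-Racah}
V.~X. Genest, L.~Vinet and A.~Zhedanov.
The Bannai--Ito polynomials as Racah coefficients of the $sl_{-1}(2)$ algebra.
\emph{Proc. Amer. Math. Soc.}, 142:1545--1560, 2014.

\bibitem{MPW}
W.~Miller, S.~Post and P.~Winternitz.
Classical and quantum superintegrability with applications.
\emph{J. Phys. A: Math. Theor.}, 46:423001, 2013.

\bibitem{Oste}
R.~Oste.
Supercentralizers for deformations of the Pin osp dual pair.
arXiv:2110.15337, 2021.

\bibitem{TVZ-sl}
S.~Tsujimoto, L.~Vinet and A.~Zhedanov.
From $sl_q(2)$ to a parabosonic Hopf algebra.
\emph{SIGMA}, 7:093, 2011.

\bibitem{TVZ-BI}
S.~Tsujimoto, L.~Vinet and A.~Zhedanov.
Dunkl shift operators and Bannai--Ito polynomials.
\emph{Adv. Math.}, 229:2123--2158, 2012.

\end{thebibliography}

\end{document}
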